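\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\newtheorem{question}{Question}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\fav}{\mathrm{top}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Metric Distortion of Fair Matching:\\ Polynomial Lower Bounds for Symmetric Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of matching $n$ agents to $n$ items in an unknown metric space, given only each agent's ranking of the items by distance. Fairness is modeled by minimizing a monotone symmetric norm of the agents' costs. For the maximum cost the best known lower bound on distortion is $7$, and Hastings and Ramakrishnan (2025) raised the possibility that constant distortion is achievable. We show that it is not achievable for any monotone symmetric norm, and that the distortion is polynomial for every norm that is polynomially far from the sum. For the $\ell_p$ norm, every randomized mechanism has distortion $\Omega((n/\log n)^{(p-1)/(2p-1)})$. For the sum of the $k$ largest costs the bound is $\Omega(\min\{\sqrt{n/\log n},\,n/k\})$. These two bounds hold even if every point ranks every other point. Our hard profiles have a single conflict, meaning that only two agents share a first choice. On such profiles we give a deterministic mechanism that matches the lower bound up to a logarithmic factor, for every norm. The optimal distortion on arbitrary profiles remains open.
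\end{abstract}

\section{Introduction}

In a one-sided matching market, agents rank items and a mechanism assigns one item to each agent. The metric distortion framework \cite{ABP15} evaluates such a mechanism by supposing that the rankings come from distances in a metric space which the mechanism cannot see. Its \emph{distortion} is the worst-case ratio between the cost of its matching and the cost of the best one. When cost means total distance, the optimal distortion is known to lie between $\Omega(\log n)$ \cite{ACR23} and $O(n^{\log_4 3})$ \cite{CHHHR26}.

A small total can hide a few very badly served agents. It is therefore natural to use objectives that put more weight on large costs, such as the maximum, the $\ell_p$ norms, or the sum of the $k$ largest costs. All of these are monotone symmetric norms. Hastings and Ramakrishnan \cite{HR25} studied such objectives in general metrics. They obtained distortion $O(n^{1.58})$ for the maximum and $O(n^2)$ for every monotone symmetric norm. Their lower bound for the maximum is only $7$, which left open whether a fair objective could have constant distortion. On the line, distortion $3$ is indeed achievable for the sum of the $k$ largest costs, for every $k$ \cite{FGLRV25}.

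We answer this question in the negative for every norm. We also identify a parameter of the norm that determines its distortion, up to a logarithmic factor, on the simplest profiles in which the agents compete at all.

\paragraph{Warm-up example}
Place agents at $0,1,\dots,n-1$ and items at $1,2,\dots,n$, and let agents rank items by distance on the line. The same rankings are consistent with the metric in which any two distinct positions are at distance $1$. Every matching contains a chain of reassignments from $0$ to $n$. Say that it has $j$ steps, and measure cost in $\ell_2$. On the line the chain costs at least $n/\sqrt j$, while shifting everybody by one costs $\sqrt n$. In the other metric the chain costs $\sqrt j$, while one direct step costs $1$. So one of the two ratios is at least $n^{1/4}$.

This example says nothing about the maximum cost, because the matching that shifts everybody by one is then optimal in both metrics. To do better we must make even the shortest steps expensive in one of the metrics, without changing the rankings.

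\subsection{Our contributions}

Let $\phi(j)$ be the norm of a vector with $j$ ones and $n-j$ zeros, scaled so that $\phi(1)=1$. Define
\[
\Lambda=\frac{n}{\phi(n)},\qquad
K^*=\min\Big\{K\in\{1,\dots,n\}:\ \frac{K^2}{\phi(K)}\ge\Lambda\Big\}.
\]
The quantity $\Lambda$ is the largest factor by which the sum can exceed the norm, and $\sqrt\Lambda\le K^*\le\lceil\Lambda\rceil$. Up to constants, $K^*$ is $n^{(p-1)/(2p-1)}$ for the $\ell_p$ norm and $\min\{\sqrt n,n/k\}$ for the sum of the $k$ largest costs.

\paragraph{Lower bounds on distortion}
A single construction handles all norms.

\begin{result}[Theorem \ref{thm:lower}, Corollaries \ref{cor:norms} and \ref{cor:never}]
For every monotone symmetric norm, every randomized mechanism has distortion $\Omega(K^*/\log 2K^*)$. No such norm admits constant distortion.
\end{result}

For example, the distortion is $\Omega((n/\log n)^{1/3})$ for $\ell_2$ and $\Omega(\sqrt{n/\log n})$ for the maximum. The bound in terms of $K^*$ survives if the items also rank the agents, and it holds for non-bipartite perfect matching when every point ranks all the others.

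\paragraph{A matching upper bound}
Call a profile \emph{single-conflict} if the agents' first choices include exactly $n-1$ distinct items. Our hard profiles are of this kind.

\begin{result}[Theorem \ref{thm:upper}]
For every monotone symmetric norm, there is a deterministic mechanism with distortion at most $10K^*$ on all single-conflict profiles.
\end{result}

\paragraph{Open problems}
We do not prove a matching upper bound for arbitrary profiles. Our results show that any lower bound exceeding $K^*$ by more than a constant factor needs several conflicts. We return to this in Section \ref{sec:conclusions}.

\subsection{Related Literature}

Distortion was introduced for voting by Procaccia and Rosenschein \cite{PR06}, and its metric version by Anshelevich, Bhardwaj and Postl \cite{ABP15}. For metric matching with the sum objective, Caragiannis et al.\ \cite{CFFHT16} showed that Random Serial Dictatorship has distortion at most $n$. Anari, Charikar and Ramakrishnan \cite{ACR23} gave a deterministic $O(n^2)$ bound and the logarithmic lower bound, and Charikar et al.\ \cite{CHHHR26} obtained the first sublinear bound.

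The closest work to ours is \cite{HR25}, discussed above. Constant distortion for fair objectives is possible under extra assumptions. Filos-Ratsikas et al.\ \cite{FGLRV25} achieve it on the line, and Anshelevich and Zhu \cite{AZ18} achieve it for the maximum when the distances between items are known. Voudouris \cite{V26} studies group-based fair objectives.

Two standard devices appear in our proofs. One is an instance made of co-located agent--item pairs, with one spare agent and one spare item, as in the analysis of greedy matching \cite{KP93,CFFHT16}. The other is a pair of metrics that induce the same rankings, used recently for spanning trees in \cite{GSS26}.

\section{Preliminaries}

\subsection{Matching mechanisms}
There are $n\ge2$ agents and $n$ items. A \emph{profile} gives each agent $a$ a strict ranking of the items, and $\fav(a)$ denotes her first choice. A \emph{mechanism} maps each profile to a perfect matching, or to a distribution over perfect matchings.

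\subsection{Metric costs}
A \emph{metric} $d$ on the agents and items is nonnegative, symmetric, zero on the diagonal, and satisfies the triangle inequality. As usual, distinct points may be at distance zero. The metric is \emph{consistent} with a profile if $d(a,b)\le d(a,b')$ whenever $a$ ranks $b$ above $b'$.

Allowing ties is only a convenience. Every profile is induced strictly by some metric whose nonzero distances lie in $[1,2]$, and adding a tiny multiple of that metric removes all ties.

\subsection{Symmetric norms}
We fix a norm $\|\cdot\|$ on $\mathbb R^n$ that is invariant under permutations of coordinates and nondecreasing in each coordinate on $\mathbb R^n_{\ge0}$. The quantities $\phi,\Lambda,K^*$ are as defined above. Logarithms are in base $2$. We use the following standard facts.

\begin{lemma}\label{lem:norm}
Both $\phi(j)$ and $j/\phi(j)$ are nondecreasing. For $x\ge0$ and any nonempty set $J$ of coordinates,
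\[
\sum_{i\in J}x_i\le \frac{|J|}{\phi(|J|)}\,\|x\|.
\]
In particular, $\|x\|\le\|x\|_1\le\Lambda\|x\|$.
\end{lemma}
\begin{proof}
Set the coordinates outside $J$ to zero and average over the permutations of $J$. Neither step increases the norm, which gives the displayed inequality. Applying it to a vector of $j$ ones, with $J$ a superset of its support of size $j+1$, gives $j/\phi(j)\le(j+1)/\phi(j+1)$. The other claims follow from monotonicity and the triangle inequality.
\end{proof}

\subsection{Distortion}
The cost of a matching $M$ is $\cost_d(M)=\|(d(a,M(a)))_a\|$, and $\OPT_d$ is its minimum over all $M$. A mechanism has \emph{distortion} at most $\alpha$ on a profile if $\E[\cost_d(M)]\le\alpha\,\OPT_d$ for every consistent $d$. Its distortion on a class of profiles is the worst case over the class.

\section{Lower bounds on distortion}

\begin{theorem}\label{thm:lower}
Let $1\le K\le n$ be an integer, and let $h=\max\{1,\lceil\log(K/\phi(K))\rceil\}$. There is a single-conflict profile on which every randomized mechanism has distortion at least
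\[
\frac1{54}\,\min\Big\{\frac Kh,\ \frac{\Lambda\,\phi(K)}{K}\Big\}.
\]
\end{theorem}

We will join the spare agent to the spare item by two routes, each of length about $K$, and define two metrics $d_1,d_2$. The first route has short steps in $d_1$, but along its main part any two points are at least $1$ apart in $d_2$. On the second route the roles are reversed. A matching must travel along the routes, so it is expensive in one of the metrics.

The difficulty lies at the ends. The spare agent must be close to the first route in $d_1$ and to the second route in $d_2$, and she has only one ranking. So the $d_2$-spacing of the first route must start out small and grow to $1$, without any point ranking the others differently in the two metrics. We achieve this by $h$ doublings. In each one we first double the $d_2$-distances of pairs that are far apart in $d_1$. We then lower the threshold for being far apart, a little at a time, until every pair has been doubled.

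\subsection{The construction}

Let $H$ and $r$ be positive integers, chosen later. Put $g=1/(2H+4)$ and $B=2Hh$.

\paragraph{Locations}
The first route $P$ consists of blocks numbered $0,1,\dots,2B$, laid out in order on a line. Inside a block, consecutive points are $1/r$ apart. The central block $C$, numbered $B$, has length $K$, and every other block has length $1$. Consecutive blocks are separated by a gap of length $4g$, which we call a \emph{link}. We write $D(x,y)$ for distance on this line and $b(x)$ for the number of the block containing $x$. Let $L$ and $R$ be the sets of points before and after $C$.

The second route is $Q=\{q_0,q_1,\dots,q_{Kr}\}$. Define the \emph{progress} $\pi$ to be $0$ on $L$, $K$ on $R$, and $i/r$ both at $q_i$ and at the $i$-th point of $C$, counting from $0$. Let $\Delta(x,y)=|\pi(x)-\pi(y)|$.

The first point $o$ of $P$ holds one agent, and the last point $z$ of $P$ holds one item. Every other location holds one agent and one item. All our definitions will be invariant under the reflection that reverses both routes.

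\paragraph{The first metric}
Give block $b$ the height $\ell(b)=|H-(b\bmod 2H)|$. The heights of consecutive blocks differ by $1$. Blocks whose number is a multiple of $2H$ have height $H$ and are called \emph{peaks}. Define
\[
\lambda(b)=g\,(2\ell(b)+4),\qquad
c(b,b')=g\,\big(\ell(b)+\ell(b')+3|b-b'|\big).
\]
The threshold $\lambda$ moves back and forth between $4g$ and $1$, and equals $1$ at the peaks. For $x,y\in P$ let
\[
\rho_1(x,y)=\min\{1,\ D(x,y),\ c(b(x),b(y))\}.
\]
For distinct locations of which at least one lies in $Q$, let $\rho_1(x,y)=1$.

\paragraph{The second metric}
For $0\le b\le B$, define the \emph{floor} of block $b$ by
\[
F(b)=2^{i-h}\quad\text{if } 2Hi-H<b\le 2Hi+H .
\]
Thus $F$ is nondecreasing, $F(0)=2^{-h}$ and $F(B)=1$. Call $b$ \emph{active} if $2Hi<b\le2Hi+H$ for some $0\le i<h$. Regard $q_0$ as the only point of an inactive block numbered $-1$, with $F(-1)=F(0)$. For distinct $x,y\in L\cup\{q_0\}$ with $b(x)\le b(y)$, let
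\begin{equation}\label{eq:rho2}
\rho_2(x,y)=
\begin{cases}
2F(b(y)) & \text{if $b(y)$ is active and } b(y)-b(x)\ge2,\\
F(b(y)) & \text{otherwise.}
\end{cases}
\end{equation}
These values are at most $1$. Define $\rho_2$ on $R\cup\{q_{Kr}\}$ by reflection, and on $Q$ by $\Delta$. Glue these three spaces at $q_0$ and $q_{Kr}$, so that distances between them are sums through the common points, and truncate all distances at $1$. Finally, put each point of $C$ at distance $1$ from every other location. Note that \eqref{eq:rho2} remains true for $x\in L$ and $y\in C$.

The two metrics of the instance are
\[
d_1=\max\{\rho_1,\Delta\},\qquad d_2=\max\{\rho_2,\Delta\}.
\]

\begin{lemma}\label{lem:metrics}
Both $d_1$ and $d_2$ are metrics.
\end{lemma}
\begin{proof}
The following operations preserve the triangle inequality: truncating at $1$, gluing at a point, taking a maximum of metrics, and adding points at distance $1$ from everything to a space of diameter at most $1$. So two checks remain.

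First let $\delta(x,y)=\min\{D(x,y),c(b(x),b(y))\}$, and take $x,y,w\in P$. If both $\delta(x,y)$ and $\delta(y,w)$ are given by $D$, the triangle inequality is inherited from $D$. Otherwise, by symmetry, assume $\delta(x,y)=c(b(x),b(y))$. Then
\[
\delta(x,w)-\delta(x,y)\le g\,\big(\ell(b(w))-\ell(b(y))+3|b(y)-b(w)|\big).
\]
The right side is at most $c(b(y),b(w))$. It is also at most $4g|b(y)-b(w)|\le D(y,w)$. Hence it is at most $\delta(y,w)$.

Next take distinct $x,y,w\in L\cup\{q_0\}$ with $b(x)\le b(w)$, and put $f=F(b(w))$. We always have $\rho_2(y,w)\ge f$, so we may assume $\rho_2(x,w)=2f$. Then $b(w)$ is active. If $b(y)\le b(w)-2$, then $\rho_2(y,w)=2f$. Otherwise $F(b(y))\ge F(b(w)-1)=f$, so $\rho_2(x,y)\ge f$. In both cases $\rho_2(x,y)+\rho_2(y,w)\ge2f$.
\end{proof}

\subsection{The two metrics induce the same rankings}

We first record how $\rho_1$ compares with the threshold $\lambda$.

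\begin{lemma}\label{lem:threshold}
Let $x,y\in P$ lie in blocks $b,b'$.
\begin{enumerate}
\item[(i)] If $|b-b'|\le1$, then $\rho_1(x,y)\le\lambda(b)$.
\item[(ii)] If $|b-b'|\ge2$, then $\rho_1(x,y)\ge\lambda(e)$ for every block $e$ between $b$ and $b'$, inclusive. In particular, $\rho_1(x,y)=1$ if one of these blocks is a peak.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) we have $\ell(b')\le\ell(b)+1$, so $c(b,b')\le\lambda(b)$. In case (ii) a whole block lies between $x$ and $y$, so $D(x,y)\ge1\ge\lambda(e)$. Also $\ell(b)+\ell(b')\ge2\ell(e)-|b-b'|$, which gives $c(b,b')\ge g(2\ell(e)+2|b-b'|)\ge\lambda(e)$.
\end{proof}

\begin{lemma}\label{lem:same}
There are no locations $x,y,y'$ with $d_1(x,y)<d_1(x,y')$ and $d_2(x,y)>d_2(x,y')$.
\end{lemma}
\begin{proof}
Fix $x$. We must show that the pairs $(d_1(x,y),d_2(x,y))$ form a chain in the coordinatewise order. If $\Delta(x,y)\ge1$, both coordinates equal $\Delta(x,y)$. If $\Delta(x,y)<1$, both are at most $1$. So it suffices to consider $y\ne x$ with $\Delta(x,y)<1$.

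If $x\in Q$, all these pairs have first coordinate $1$. If $x\in C$, they all have second coordinate $1$. By reflection we may therefore assume $x\in L$, and then $y\in L\cup C\cup Q$. Put $b=b(x)$ and $f=F(b)$. For $y\in L\cup C$ write $b'=b(y)$. In that case $d_2(x,y)$ is given by \eqref{eq:rho2}, and $d_1(x,y)\ge\rho_1(x,y)$ with equality when $y\in L$.

\emph{Case (A): $b$ is inactive.} Say $2Hi-H<b\le2Hi$. We claim that $d_2(x,y)\ge f$, and that $d_2(x,y)>f$ implies $d_1(x,y)=1$. This makes the pairs a chain.

For $y\in Q$ we have $d_1(x,y)=1$ and $d_2(x,y)\ge\rho_2(x,q_0)=f$. For $y\in L\cup C$, formula \eqref{eq:rho2} gives at least $f$, and it exceeds $f$ only if $b'>2Hi$ and $b'-b\ge2$. The peak $2Hi$ then lies between $b$ and $b'$, so $d_1(x,y)=1$ by Lemma \ref{lem:threshold}(ii).

\emph{Case (B): $b$ is active.} Say $2Hi<b\le2Hi+H$. We claim that each pair is of one of three kinds, which again makes the pairs a chain:
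\[
\text{(1) } d_2=f,\ d_1\le\lambda(b);\qquad
\text{(2) } d_2=2f,\ d_1\ge\lambda(b);\qquad
\text{(3) } d_2\ge2f,\ d_1=1 .
\]
For $y\in Q$ the pair is of kind (3), because $\rho_2(x,q_0)=2f$. For $y\in L\cup C$ there are three possibilities.
\begin{itemize}
\item $b'\le2Hi+H$. Then $y\in L$, and the later of the two blocks is active with floor $f$. By Lemma \ref{lem:threshold}, the pair is of kind (1) if $|b-b'|\le1$ and of kind (2) otherwise.
\item $2Hi+H<b'\le2H(i+1)$. Then $d_2(x,y)=2f$. If $b'-b\ge2$, the pair is of kind (2) by Lemma \ref{lem:threshold}(ii). Otherwise $\ell(b)=0$ and $b'=b+1$, so $\rho_1(x,y)=4g=\lambda(b)$, and the pair is again of kind (2).
\item $b'>2H(i+1)$. Then $d_2(x,y)\ge2f$ and $b'-b\ge2$, and the peak $2H(i+1)$ lies between $b$ and $b'$. The pair is of kind (3). \qedhere
\end{itemize}
\end{proof}

Let every agent rank the items by increasing $d_1+d_2$, and let every agent other than the one at $o$ put her own co-located item first. By Lemma \ref{lem:same}, this profile is consistent with both metrics. The agent at $o$ does not put $z$ first, since the next point of $P$ is strictly closer in $d_1+d_2$. So the profile is single-conflict.

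\subsection{Every matching is expensive}

\begin{lemma}\label{lem:expensive}
Every perfect matching $M$ satisfies $\cost_{d_1}(M)+\cost_{d_2}(M)\ge\phi(K)$.
\end{lemma}
\begin{proof}
Form a multigraph on the locations with one edge for each matched pair. Only $o$ and $z$ have odd degree, so there is a path between them. Suppose that $j$ of its edges have $\Delta>0$. Their $\Delta$-values add up to at least $K$.

Each of these edges has an endpoint in $Q$, or has an endpoint in $C$, or joins $L$ to $R$. In every case $\max\{d_1,d_2\}\ge\max\{1,\Delta\}$ on it. Let $v$ be the vector of the values of $\max\{d_1,d_2\}$ on the pairs of $M$. If $j\ge K$, then $\|v\|\ge\phi(K)$ by monotonicity. If $j<K$, Lemma \ref{lem:norm} gives $\|v\|\ge K\phi(j)/j\ge\phi(K)$. Finally, $\|v\|\le\cost_{d_1}(M)+\cost_{d_2}(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have $\Lambda\phi(K)/K\le n/K$, so the claim is trivial if $n<11K$. Otherwise take
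\[
H=\lfloor K/h\rfloor\ge1,\qquad r=\lfloor n/(11K)\rfloor\ge n/(22K).
\]
The construction has $4Hh(r+1)+2Kr+1\le11Kr\le n$ agents. Add agent--item pairs at $q_0$ until there are exactly $n$. This affects none of the lemmas.

In $d_1$, let each agent on $P$ take the item at the next point of $P$, and let everyone else keep her own item. A step inside a block costs at most $1/r$. There are $4Hh\le4K$ links, and each costs at most $4g\le2h/K$. Hence
\[
\OPT_{d_1}\le\frac{\phi(n)}r+\frac{8h\,\phi(K)}K .
\]
In $d_2$, shift along $o,q_0,q_1,\dots,q_{Kr},z$ and let everyone else keep her own item. The first and last steps cost $2^{-h}\le\phi(K)/K$ each, and the others cost $1/r$. Hence
\[
\OPT_{d_2}\le\frac{\phi(n)}r+\frac{2\phi(K)}K .
\]
A mechanism sees the same profile under both metrics. If its distortion is $\alpha$, then taking expectations in Lemma \ref{lem:expensive} gives
\[
\phi(K)\le\alpha\,(\OPT_{d_1}+\OPT_{d_2})\le\alpha\Big(\frac{44K}{\Lambda}+\frac{10h\,\phi(K)}K\Big).
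\]
Dividing by $\phi(K)$ proves the theorem.
\end{proof}

Lemma \ref{lem:same} holds at every location, and Lemma \ref{lem:expensive} does not use the bipartition. So the same bound applies when every point ranks all the other points, and also when any two of the $2n$ points may be matched.

\subsection{Consequences for particular norms}

\begin{corollary}\label{cor:norms}
Every randomized mechanism has the following distortion, even on single-conflict profiles:
\begin{enumerate}
\item[(i)] $\Omega(K^*/\log 2K^*)$ and $\Omega(\sqrt{\Lambda/\log 2\Lambda})$ for every monotone symmetric norm;
\item[(ii)] $\Omega((n/\log n)^{(p-1)/(2p-1)})$ for the $\ell_p$ norm, where the exponent is $1/2$ for $p=\infty$;
\item[(iii)] $\Omega(\min\{\sqrt{n/\log n},\,n/k\})$ for the sum of the $k$ largest costs.
\end{enumerate}
\end{corollary}
\begin{proof}
In Theorem \ref{thm:lower} we always have $h\le\log 2K$.

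(i) For the first bound take $K=K^*$, which we may assume is at least $2$. By minimality, $\Lambda\phi(K)\ge\Lambda\phi(K-1)>(K-1)^2$, so $\Lambda\phi(K)/K\ge K/4$. For the second bound take $K=\lceil\sqrt{\Lambda\log2\Lambda}\,\rceil$ and use $\phi(K)\ge1$.

(ii) Put $q=1-1/p$. Then $\Lambda\phi(K)/K=(n/K)^q$. With $K=\lceil(n^q\log n)^{1/(1+q)}\rceil$, both terms of the minimum are $\Omega((n/\log n)^{q/(1+q)})$.

(iii) Here $\Lambda\phi(K)/K=n/\max\{K,k\}$. Take $K=\lceil\sqrt{n\log n}\,\rceil$.
\end{proof}

Norms close to the sum are covered by a theorem of Anari, Charikar and Ramakrishnan \cite{ACR23}: for the sum of costs, every mechanism, deterministic or randomized, has distortion $\Omega(\log n)$.

\begin{corollary}\label{cor:never}
For every monotone symmetric norm, every randomized mechanism has distortion $\Omega((\log n/\log\log n)^{1/3})$, with an absolute implied constant.
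\end{corollary}
\begin{proof}
By Lemma \ref{lem:norm}, a mechanism with distortion $\alpha$ for the norm has distortion at most $\Lambda\alpha$ for the sum. So $\alpha=\Omega((\log n)/\Lambda)$. This proves the claim if $\Lambda\le(\log n)^{2/3}(\log\log n)^{1/3}$. Otherwise apply the second bound of Corollary \ref{cor:norms}(i).
\end{proof}

\section{An upper bound for a single conflict}

We now show that Theorem \ref{thm:lower} is nearly tight for the profiles it uses, even against an adversary who may pick any consistent metric. The mechanism selects one consistent metric that is as large as possible near the spare agent. It then follows an optimal matching of that metric in long jumps. The rankings force every other consistent metric to be small on these jumps as well.

\begin{theorem}\label{thm:upper}
There is a deterministic mechanism with distortion at most $10K^*$ on every single-conflict profile.
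\end{theorem}
\begin{proof}
Put $K=K^*$ and $\kappa=K/\phi(K)\ge1$, so that $\Lambda\le K\kappa$. Call a consistent metric $t$ \emph{normalized} if $\OPT_t\le1$. By scaling, it suffices to find one matching whose cost is at most $10K$ in every normalized metric. For such a metric put $w_t(a)=t(a,\fav(a))$. No matching gives an agent anything better than her first choice, so $\|w_t\|\le1$.

Let $z$ be the item that nobody ranks first, and let $a_0$ be one of the two agents who share a first choice. The agents other than $a_0$ have distinct first choices, which cover all items except $z$. If $t(a_0,z)\le7\kappa$ for every normalized $t$, give $z$ to $a_0$ and give everyone else her first choice. This costs at most $7\kappa+1\le10K$.

Otherwise let $y$ be the item that $a_0$ ranks highest among those that satisfy $d(a_0,y)>7\kappa$ for some normalized $d$. Fix such a $d$ and an optimal matching $M^*$ for it. Put $c(a)=d(a,M^*(a))$, so that $\|c\|\le1$ and $w_d\le c$.

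\emph{The path.} Let $b_{j+1}=M^*(a_j)$. If $b_{j+1}\ne z$, let $a_{j+1}$ be the agent other than $a_0$ whose first choice is $b_{j+1}$. The map $a_j\mapsto a_{j+1}$ is injective and never returns $a_0$. So the agents are distinct, and the sequence ends at some $b_m=z$. For $j<j'<m$, the triangle inequality gives
\begin{equation}\label{eq:length}
d(a_j,b_{j'+1})\le2\sum_{l=j}^{j'}c(a_l).
\end{equation}

\emph{The jumps.} We choose agents $x_i=a_{j_i}$ and radii $u_i$, starting from $j_0=0$ and $u_0=7\kappa$. Let $j_{i+1}$ be the largest index in $\{j_i+1,\dots,m\}$ with $d(x_i,b_{j_{i+1}})<u_i$. If $j_{i+1}=m$, this jump is the final one. Otherwise put
\[
u_{i+1}=u_i-c(x_i)-c(x_{i+1}).
\]
For $i<K$, Lemma \ref{lem:norm} gives $\sum_{l\le i}c(x_l)\le\kappa$. Hence $u_i\ge5\kappa>c(x_i)$, so the index $j_i+1$ qualifies and the jump is well defined.

By maximality of $j_{i+1}$, a jump that is not final satisfies
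\begin{equation}\label{eq:overshoot}
d(x_i,M^*(x_{i+1}))\ge u_i .
\end{equation}
Suppose that none of the first $K$ jumps is final. Add up \eqref{eq:overshoot} over them and apply \eqref{eq:length}. Each agent appears in at most two of the sums, so
\[
5K\kappa\le4\|c\|_1\le4\Lambda\le4K\kappa,
\]
a contradiction. There are therefore at most $K$ jumps, including the final one.

\emph{The jumps are short in every normalized metric.} Fix a normalized $t$. Put $\tau_0=7\kappa$ and $\tau_{i+1}=\tau_i+w_t(x_i)+w_t(x_{i+1})$. By Lemma \ref{lem:norm}, $\tau_i\le9\kappa$ for $i<K$. We claim that for each $x_i$ and every item $b$,
\begin{equation}\label{eq:invariant}
d(x_i,b)<u_i\quad\Longrightarrow\quad t(x_i,b)\le\tau_i .
\end{equation}
For $i=0$, such an item is ranked above $y$, and the claim follows from the choice of $y$.

Suppose that \eqref{eq:invariant} holds for $i$, and write $x=x_i$ and $x'=x_{i+1}$. From \eqref{eq:overshoot} we get
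\[
u_i\le d(x,\fav(x))+d(x',\fav(x))+d(x',M^*(x'))\le c(x)+d(x',\fav(x))+c(x').
\]
So $d(x',\fav(x))\ge u_{i+1}$. Next, $\fav(x')=b_{j_{i+1}}$ satisfies $d(x,\fav(x'))<u_i$, so \eqref{eq:invariant} gives
\[
t(x',\fav(x))\le t(x',\fav(x'))+t(x,\fav(x'))+t(x,\fav(x))\le\tau_{i+1}.
\]
Any item $b$ with $d(x',b)<u_{i+1}$ is ranked by $x'$ above $\fav(x)$. Consistency of $t$ now gives $t(x',b)\le\tau_{i+1}$, which completes the induction.

\emph{The matching.} Give $b_{j_{i+1}}$ to $x_i$ for each jump, and give every other agent her first choice. Each $x_i$ takes the first choice of $x_{i+1}$, and the last of them takes $z$, so this is a perfect matching. It does not depend on $t$. By \eqref{eq:invariant}, at most $K$ agents pay at most $9\kappa$ each, and the others pay $w_t$. The cost is thus at most $9\kappa\,\phi(K)+1\le10K$.
\end{proof}

The mechanism searches over all consistent metrics, and we make no claim about its running time. Together with Corollary \ref{cor:norms}, it determines the optimal distortion on single-conflict profiles, deterministic or randomized, up to a factor $O(\log 2K^*)$. For the $\ell_p$ norm this distortion is $\widetilde\Theta(n^{(p-1)/(2p-1)})$, and for the sum of the $k$ largest costs it is $\widetilde\Theta(\min\{\sqrt n,n/k\})$.

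\section{Conclusions}\label{sec:conclusions}

No monotone symmetric norm admits constant distortion in metric matching. Every $\ell_p$ norm with fixed $p>1$ forces polynomial distortion, and so does the sum of the $k$ largest costs for $k\le n^{1-\varepsilon}$. One conflict between first choices is enough to cause this, and with one conflict our bounds are tight up to a logarithmic factor.

For arbitrary profiles a gap remains. By Lemma \ref{lem:norm}, a mechanism with distortion $\alpha$ for the sum has distortion at most $\Lambda\alpha$ for the norm, whereas our lower bound is about $K^*\ge\sqrt\Lambda$. The proof of Theorem \ref{thm:upper} does not extend directly, because with several spare agents different metrics may be the largest near different ones.

\begin{question}
Is the optimal distortion on arbitrary profiles $K^*\cdot n^{o(1)}$ for every monotone symmetric norm, or can several conflicts force a larger exponent?
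\end{question}

\end{document}
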